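# Folding time: a short proof of the Dette–Wu confidence surface theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Wu constructed bootstrap confidence surfaces for the mean of a locally stationary functional time series. We give a short, self-contained proof of their coverage theorem and of the underlying Gaussian approximation, including its rate. The main obstacle is that a kernel estimator with bandwidth $b$ is a sum of $n$ sparse high-dimensional vectors. We add these vectors over residue classes modulo $\lceil nb\rceil$. Up to a negligible error, the resulting vectors are locally dependent on a cycle, and a Taylor expansion suffices. The proof also shows that the coverage theorem needs no exponential moments.

## 1. Setting and results

We write $|\cdot|$ for the largest absolute entry of a vector or matrix, and $\|\cdot\|_r$ for the $L^r$ norm. Constants $C$ depend only on the model and the kernels, and $n$ is sufficiently large.

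### 1.1 The model

We observe the curves
$$X_i(t)=\mu(i/n,t)+\varepsilon_i(t),\qquad \varepsilon_i(t)=G(i/n,t,\mathcal F_i),\qquad 1\le i\le n,\quad t\in[0,1].$$
Here $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$ with i.i.d. $\eta_i$, and $G$ is centred and continuous in $t$. Let $\Gamma_k(u,t)$ be the change in $G(u,t,\mathcal F_k)$ when $\eta_0$ is replaced by an independent copy. For some $q,q^*>2$ and $\chi\in(0,1)$, we assume the following, uniformly in all arguments.

- **(A1)** The kernels $K$ and $K_0$ are Lipschitz on $\mathbb R$, integrate to one, and are supported on $[-1,1]$ and $[0,1]$ respectively. Also $\int x^kK=0$ for $k=1,2,3$, and $\int x^kK_0=0$ for $k=1,2$.
- **(A2)** $\mu$ is bounded and $\partial_u^3\mu$ is Lipschitz in $u$. (Its first three $u$-derivatives are then bounded.)
- **(A3)** $\|\Gamma_k(u,t)\|_q\le C\chi^k$.
- **(A4)** $\|\Gamma_k(u,t)-\Gamma_k(u,s)\|_{q^*}\le C\chi^k|t-s|$.
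- **(A5)** $\|G(u,t,\mathcal F_0)-G(v,t,\mathcal F_0)\|_2\le C|u-v|$. The long-run variance $\sigma^2(u,t)=\sum_{k\in\mathbb Z}\gamma_k(u,t)$ is bounded away from zero, where $\gamma_k(u,t)=\operatorname{Cov}(G(u,t,\mathcal F_0),G(u,t,\mathcal F_k))$.

These follow from the assumptions of Dette and Wu [1]. In particular, (A4) follows by integrating their dependence condition on $\partial_tG$.

Let $b\to0$ and $N=nb\to\infty$. For a grid size $p\ge1$, put
$$h=\lceil N\rceil,\qquad L=\log(np),\qquad \nu=(np)^{1/q}.$$
The estimator and its maximal deviation are
$$\hat\mu(u,t)=\frac{\sum_iK(\frac{i-nu}{N})X_i(t)}{\sum_iK(\frac{i-nu}{N})},\qquad 
\Delta=\sup_{u\in[b,1-b],\ t\in[0,1]}\sqrt N\,|\hat\mu(u,t)-\mu(u,t)|.$$
For $u<b$ the kernel $K(x)$ is replaced by $K_0(x)$, and for $u>1-b$ by $K_0(-x)$.

Let $\mathcal T=\{1/p,\dots,1\}$, $\mathcal A=\{h,\dots,n-h\}\times\mathcal T$ and $w_k=N^{-1/2}K(k/N)$. For $a=(l,t)\in\mathcal A$, define
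$$W_a=W_l(t)=\sum_iw_{i-l}\,\varepsilon_i(t).$$
Let $\Sigma=\operatorname{Cov}W$ and $Y\sim\mathcal N(0,\Sigma)$. This is the Gaussian vector $N^{-1/2}\sum_i\tilde Y_i$ of [1]. For a real random variable $\xi$, put
$$F(y)=P(|Y|\le y),\qquad \rho(\xi)=\sup_y|P(\xi\le y)-F(y)|.$$
We write $\rho^*(\xi)$ when the law of $\xi$ is taken conditionally on the data.

### 1.2 The bootstrap

Fix an even block length $2\le m\le N$. Let $H_k$ equal $m^{-1/2}$ for $0\le k<m/2$, $-m^{-1/2}$ for $m/2\le k<m$, and zero otherwise. Let $J_l=\{l-h+1,\dots,l+h-m\}$. With residuals $\hat\varepsilon_i(t)=X_i(t)-\hat\mu(i/n,t)$ and independent standard normal multipliers $R_j$, define
$$\hat S_{ja}=\sum_iH_{i-j}w_{i-l}\,\hat\varepsilon_i(t),\qquad 
W_a^*=\tau\sum_{j\in J_l}R_j\hat S_{ja},\qquad \tau^2=\frac{2N}{2h-m}.$$
Let $\hat c$ be the $\lfloor(1-\alpha)B\rfloor$-th smallest of $B$ replicates of $|W^*|$. The confidence surface is $\hat\mu\pm\hat c/\sqrt N$, and it covers $\mu$ exactly when $\Delta\le\hat c$. This is Algorithm 1 of [1], with each block indexed by its starting time.

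### 1.3 The known result

Put $\Theta(x)=x\sqrt{1\vee\log(np/x)}$. Dette and Wu assume in addition that:

- $n^{1+c}b^9\to0$ and $n^c/N\to0$ for some $c\in(0,4/5)$;
- $p\to\infty$ and $np=O(\exp(n^\iota))$ for some $\iota<1/11$;
- $\sup_{u,t}E\exp(t_0|G(u,t,\mathcal F_0)|)<\infty$ for some $t_0>0$.

Their Theorem 1 is the Gaussian approximation
$$\rho(\Delta)=O\Big(N^{-(1-11\iota)/8}+\Theta\big(\sqrt N(b^4+\tfrac1n)\big)+\Theta\Big(\big[(np)^{1/q^*}(\tfrac1N+\tfrac1p)\big]^{\frac{q^*}{q^*+1}}\Big)\Big).\tag{DW1}$$
For their Theorem 2, let $\vartheta=\log^2n/m+m\log n/N+\nu^4\sqrt{m/N}$. Suppose that the last term of (DW1) tends to zero and that
$$\vartheta^{1/3}\{1\vee\log(np/\vartheta)\}^{2/3}+\Theta\Big(\big[\sqrt{mL}\,(N^{-1/2}+b^3)\nu\big]^{\frac q{q+1}}\Big)\to0.\tag{1}$$
Then
$$\lim_{n\to\infty}\lim_{B\to\infty}P(\Delta\le\hat c)=1-\alpha.\tag{DW2}$$

We have stated these results in the form used in their proofs. The printed wording differs in three places. The moment condition is misprinted as $\sup E(t_0\exp G)<\infty$. The condition on the last term of (DW1) is left implicit. The probability in (DW2) is written conditionally on the data. Section 5 shows that the last two points cannot be read literally.

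To my knowledge, [1] contains the only proof of these results. It rearranges the sparse summands of $W$ into $2h-1$ shifted vectors and invokes the high-dimensional central limit theorem of Zhang and Cheng [2]. Any two shifted vectors share most of their errors, so that theorem must be verified again for them. The details of this step are omitted in [1].

Bai and Wu [3] reuse this rearrangement, and the related bands of Bastian and Kutta [4] also rest on [2]. A direct application of the dependency-graph theorem of Chang, Chen and Wu [5] gives $(nb^3)^{-1/6}$ up to logarithms, which does not cover all the bandwidths above.

### 1.4 What is new

**Theorem.** *Assume (A1)–(A5) with $q\ge4$, and put*
$$\kappa=\big(np^{1-q^*}\big)^{1/(q^*+1)},\qquad \omega=\frac1m+\nu^4\sqrt{\frac mN}+\sqrt m\,b^3.$$
*Then:*

1. $\rho(\Delta)\le C\nu N^{-1/8}+C\sqrt L\,(\sqrt N b^4+\kappa)$.
2. $E\rho^*(|W^*|)\le C(L^2\omega)^{1/3}$.
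3. *If both bounds tend to zero, then $P(\Delta\le\hat c)\to1-\alpha$ as $n,B\to\infty$ at any relative rate.*

This implies (DW1) and (DW2) over their whole parameter range, and gives (DW2) without the exponential moment condition (Section 5). We do not treat the varying-width and boundary variants in [1].

The main contribution is the simpler proof.

| Step | In [1] | Here |
|---|---|---|
| Sparsity | Shifted, strongly dependent vectors | Residue classes, which preserve local dependence |
| Gaussian approximation | An adaptation of the theory in [2] | One Taylor expansion, with no truncation of values and no large and small blocks |
| Mean of the bootstrap covariance | Two cases, a lag cutoff and local-stationarity expansions | One identity |
| Residuals | A separate conditional maximal inequality | Cauchy–Schwarz |

The aim of reducing to $O(N)$ summands comes from [1]. Achieving it by residue classes appears to be new. The three lemmas below use standard ideas, which we credit, and we prove them in full.

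Beyond elementary probability and calculus, the proof of the Theorem uses only Burkholder's inequality [6]: martingale differences $d_i$ satisfy
$$\Big\|\sum_i d_i\Big\|_r\le C_r\Big(\sum_i\|d_i\|_r^2\Big)^{1/2},\qquad r\ge2.$$

## 2. Three lemmas

We use two simple facts throughout. First,
$$\Big\|\max_{j\le k}|\xi_j|\Big\|_r\le k^{1/r}\max_j\|\xi_j\|_r.\tag{2}$$
Second, every power of $L$ is at most a constant times any positive power of $\nu=e^{L/q}$.

The first lemma is Wu's projection argument [7].

**Lemma 1.** *Let $r\ge2$, and let $\xi_i$ be a centred function of $\mathcal F_i$. Suppose that resampling $\eta_{i-k}$ changes $\xi_i$ by at most $\delta_k$ in $L^r$, for all $i$ and all $k\ge0$. Then*
$$\|\xi_i-E(\xi_i\mid\eta_{i-M+1},\dots,\eta_i)\|_r\le\sum_{k\ge M}\delta_k,\qquad 
\Big\|\sum_ic_i\xi_i\Big\|_r\le C_r\Big(\sum_ic_i^2\Big)^{1/2}\sum_{k\ge0}\delta_k.$$

*Proof.* By martingale convergence, $\xi_i=\sum_{k\ge0}D_{ik}$, where
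$$D_{ik}=E(\xi_i\mid\eta_{i-k},\dots,\eta_i)-E(\xi_i\mid\eta_{i-k+1},\dots,\eta_i).$$
This is the conditional expectation, given $\eta_{i-k},\dots,\eta_i$, of the change caused by resampling $\eta_{i-k}$. Hence $\|D_{ik}\|_r\le\delta_k$, which gives the first bound. For fixed $k$, the $D_{ik}$ are martingale differences as $i$ decreases. Apply Burkholder's inequality and sum over $k$. ∎

Under (A3), the lemma gives
$$\Big\|\sum_ic_i\varepsilon_i(t)\Big\|_q\le C\Big(\sum_ic_i^2\Big)^{1/2},\qquad 
|\operatorname{Cov}(\varepsilon_i(t),\varepsilon_j(t'))|\le C\chi^{|i-j|}.\tag{3}$$
For the covariance bound, take $M=i-j\ge0$. The conditional expectation in Lemma 1 is then independent of $\varepsilon_j$.

The variances of $Y$ are
$$\Sigma_{aa}=\sum_k\sum_iw_{i-l}w_{i+k-l}\operatorname{Cov}(\varepsilon_i(t),\varepsilon_{i+k}(t)).$$
Both the inner sum and $\gamma_k(l/n,t)\int K^2$ are $O(\chi^{|k|})$. For fixed $k$, their difference tends to zero uniformly in $a$, by (A5) and a Riemann sum. Dominated convergence gives $\Sigma_{aa}=\sigma^2(l/n,t)\int K^2+o(1)$ uniformly. So the variances are bounded above and bounded away from zero.

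The second lemma is Nazarov's inequality; see [8]. Our proof adapts the monotonicity argument of [9].

**Lemma 2.** *For all $y$ and all $\delta>0$, we have $F(y+\delta)-F(y)\le C\delta\sqrt L$. Consequently, for real random variables $\xi,\xi'$,*
$$\rho(\xi)\le\rho(\xi')+P(|\xi-\xi'|>\delta)+C\delta\sqrt L.\tag{4}$$

*Proof.* List the $k\le2np$ variables $\pm Y_a$ as $\sigma_jZ_j$, with $Z_j$ standard normal. Put $Q=\max_j(Z_j-y/\sigma_j)$ and $\delta'=\delta/\min_j\sigma_j$. If $y<|Y|\le y+\delta$, then $0<Q\le\delta'$.

Let $E_j$ be the event that $j$ is the first index attaining $Q$. Condition on all the variables $Z_i-\operatorname{Cov}(Z_i,Z_j)Z_j$, which are jointly independent of $Z_j$. Each $Z_j-Z_i$ is then nondecreasing in $Z_j$. Hence $E_j=\{Z_j\in I\}$ for an upward closed set $I\subset\mathbb R$.

The normal density satisfies the Mills bound $\phi(z)\le(1+z_+)\int_z^\infty\phi$, and $\phi(z)\le1/k$ for $z\ge\sqrt{2\log k}$. Therefore
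$$\phi(z)\le(1+\sqrt{2\log k})\int_I\phi+\frac1k\qquad(z\in I).$$
Integrate over those $z\in I$ with $0<z-y/\sigma_j\le\delta'$, take expectations, and sum over $j$. Since $\sum_jP(E_j)=1$, we obtain $P(0<Q\le\delta')\le\delta'(2+\sqrt{2\log k})$. ∎

The third lemma combines the smoothing and interpolation of [10] with Stein's local-dependence argument, for which see [11]. Its Gaussian case is the comparison inequality of [9]. A similar smooth-function bound is applied to moving sums, with summands indexed by time, in [12, Lemma A.1].

**Lemma 3.** *Let $\zeta_r$, $r\in\mathbb Z/h\mathbb Z$, be independent. Let $V_r\in\mathbb R^{\mathcal A}$ be a centred function of $\zeta_{r-M+1},\dots,\zeta_r$ with $E|V_r|^3\le v$. Then $V=\sum_rV_r$ satisfies*
$$\rho(|V|)\le C\big(L^2|\operatorname{Cov}V-\Sigma|\big)^{1/3}+C\big(L^{7/2}hM^2v\big)^{1/4}.\tag{5}$$
*For any centred Gaussian vector $V\in\mathbb R^{\mathcal A}$, the bound holds without the last term.*

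*Proof.* **Smoothing.** Fix $y$ and $\delta>0$. Put $\beta=2L/\delta$ and
$$f(x)=\beta^{-1}\log\sum_a(e^{\beta x_a}+e^{-\beta x_a}),$$
so that $|x|\le f(x)\le|x|+\delta$. Fix a smooth $\psi$ with $1_{(-\infty,1]}\le\psi\le1_{(-\infty,2]}$, and let $g=\psi((f-y)/\delta)$. Then
$$1\{|x|\le y\}\le g(x)\le1\{|x|\le y+2\delta\}.\tag{6}$$

As a function of the variables $\pm x_a$, the gradient of $f$ is a probability vector $\pi$ with $\partial_j\pi_i=\beta\pi_i(1_{i=j}-\pi_j)$. So, for $k\le3$, the absolute values of the $k$-th partial derivatives of $f$ sum to at most $C\beta^{k-1}$. By the chain rule, those of $g$ sum to at most $g_k=CL^{k-1}\delta^{-k}$.

**Interpolation.** Take $Y$ independent of everything else, and let $Z=\sqrt s\,V+\sqrt{1-s}\,Y$ for $0<s<1$. Gaussian integration by parts in $Y$ gives
$$2\frac d{ds}Eg(Z)=s^{-1/2}E\langle\nabla g(Z),V\rangle-\langle E\nabla^2g(Z),\Sigma\rangle,$$
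where $\langle\cdot,\cdot\rangle$ is the entrywise inner product. We claim that
$$s^{-1/2}E\langle\nabla g(Z),V\rangle=\langle E\nabla^2g(Z),\operatorname{Cov}V\rangle+O(g_3hM^2v).\tag{7}$$
For Gaussian $V$, integration by parts gives (7) with no error term.

In the other case, fix $r$. Let $U$ and $U'$ be the sums of the $V_{r'}$ at cyclic distance less than $M$ and less than $2M$ from $r$, respectively. Then $V_r$ is independent of $Z-\sqrt s\,U$, and $(V_r,U)$ is independent of $Z-\sqrt s\,U'$. Hence
$$\begin{aligned}
s^{-1/2}E\langle\nabla g(Z),V_r\rangle
&=\int_0^1E\langle\nabla^2g(Z-\theta\sqrt s\,U),UV_r^\top\rangle\,d\theta\\
&=\langle E\nabla^2g(Z-\sqrt s\,U'),E\,UV_r^\top\rangle+O(g_3M^2v)\\
&=\langle E\nabla^2g(Z),E\,VV_r^\top\rangle+O(g_3M^2v).
\end{aligned}$$
Here we used $EV_r=0$ and $E\,UV_r^\top=E\,VV_r^\top$. The two errors are at most $g_3E[(|U|+|U'|)|U||V_r|]$ and $g_3E|U'|\,E[|U||V_r|]$. Hölder's inequality bounds both as stated, since $U$ and $U'$ have at most $4M$ summands. Summing over $r$ proves (7).

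Integrate over $s$, and use (6) and Lemma 2. This gives
$$\rho(|V|)\le C\big(\delta\sqrt L+L\delta^{-2}|\operatorname{Cov}V-\Sigma|+L^2\delta^{-3}hM^2v\big).$$
Optimizing over $\delta$ gives (5). ∎

## 3. The Gaussian approximation

### Step 1: folding

Choose an integer $M\le CL$ with $\chi^M\le(np)^{-3}$, and let $\tilde\varepsilon_i(t)=E(\varepsilon_i(t)\mid\eta_{i-M+1},\dots,\eta_i)$. For each residue class $r$ modulo $h$, define
$$\zeta_r=(\eta_i:i\equiv r),\qquad V_{r,(l,t)}=\sum_{i\equiv r}w_{i-l}\,\tilde\varepsilon_i(t).$$
These vectors have two properties.

- The $\zeta_r$ are independent, and $V_r$ is a centred function of $\zeta_{r-M+1},\dots,\zeta_r$.
- Each coordinate of $V_r$ has **at most two nonzero terms**, because $w_{i-l}=0$ for $|i-l|\ge h$. By (2) and (3), $E|V_r|^3\le C\nu^3N^{-3/2}$.

So Lemma 3 applies, with $hv\le C\nu^3N^{-1/2}$. Folding has reduced the number of summands from $n$ to $h$ while keeping the same order of bound on each.

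Let $V=\sum_rV_r$. By Lemma 1, $\|W_a-V_a\|_2\le C\sqrt N\chi^M\le C(np)^{-2}$. Hence
$$E|W-V|\le C(np)^{-1},\qquad|\operatorname{Cov}V-\Sigma|\le C(np)^{-2}.$$
Now (5), and (4) with $\delta=(np)^{-1/2}$, give
$$\rho(|W|)\le CN^{-1/8}+C\big(L^{11/2}\nu^3N^{-1/2}\big)^{1/4}\le C\nu N^{-1/8}.\tag{8}$$

### Step 2: bias and discretization

Put $x_i=(i-nu)/N$. For the kernel $\tilde K$ used at $u$, (A1) gives
$$N^{-1}\sum_ix_i^k\tilde K(x_i)=\int x^k\tilde K+O(1/N),\qquad0\le k\le3.$$
Taylor's formula in $u$, together with $b/N=1/n$, therefore yields
$$|E\hat\mu(u,t)-\mu(u,t)|\le
\begin{cases}C(b^4+1/n),&u\in[b,1-b],\\ C(b^3+1/n),&u\in[0,1].\end{cases}\tag{9}$$

Let $\Xi=1+\max_{i\le n,\,t\in\mathcal T}|\varepsilon_i(t)|$, so that $E\Xi\le C\nu$. Let $\Omega$ be the largest oscillation of any of the curves $\varepsilon_i(\cdot)$ and $W_l(\cdot)$ on any of the $p$ cells $[(j-1)/p,j/p]$.

By (A4) and Lemma 1, each of these curves $z$ satisfies $\|z(t)-z(s)\|_{q^*}\le C|t-s|$. By continuity, its oscillation on a cell is at most twice the sum, over $k\ge0$, of its largest increment over the $2^k$ equal subintervals. By (2), this oscillation has $L^{q^*}$ norm at most $C\sum_k2^{k/q^*}2^{-k}/p\le C/p$. There are at most $2np$ pairs of a curve and a cell, so
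$$E\Omega^{q^*}\le Cnp^{1-q^*}=C\kappa^{q^*+1}.$$

For $u\in[b,1-b]$, let $l\in\{h,\dots,n-h\}$ be nearest to $nu$, so that $|l-nu|\le1$. The weights $\sqrt N K(x_i)/\sum_jK(x_j)$ differ from $w_{i-l}$ by $O(N^{-3/2})$, and they differ for only $O(N)$ indices $i$. Thus
$$\big|\sqrt N(\hat\mu-E\hat\mu)(u,t)-W_l(t)\big|\le CN^{-1/2}(\Xi+\Omega).$$
Moving $t$ to the nearest grid point costs at most $\Omega$. With (9), we obtain
$$\big|\Delta-|W|\big|\le C\big(\sqrt Nb^4+N^{-1/2}\Xi+\Omega\big).$$

Take $\delta=C(\sqrt Nb^4+\nu^{1/2}N^{-1/4}+\kappa)$ with the same constant. Markov's inequality for $\Xi$ and $\Omega^{q^*}$ gives $P(|\Delta-|W||>\delta)\le C\delta$. Since $\sqrt L\,\nu^{1/2}\le C\nu$, part 1 follows from (4) and (8). ∎

## 4. The bootstrap and coverage

For part 2 we may assume $\omega\le1$. Given the data, $W^*$ is centred Gaussian with covariance $\tau^2\hat\Sigma$, where
$$\hat\Sigma_{aa'}=\sum_{j\in J_l\cap J_{l'}}\hat S_{ja}\hat S_{ja'},\qquad a=(l,t),\quad a'=(l',t').$$
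Also $|\tau^2-1|\le m/N\le\omega$ and $|\Sigma|\le C$. By the Gaussian case of Lemma 3 and Jensen's inequality, it suffices to prove
$$E|\hat\Sigma-\Sigma|\le C\omega.\tag{10}$$
Define $S_{ja}$, for all $j\in\mathbb Z$, and $\tilde\Sigma$ by replacing residuals with errors in $\hat S_{ja}$ and $\hat\Sigma$. By (3), $\|S_{ja}\|_q\le CN^{-1/2}$.

**The mean.** We use the lag-window form of a block covariance estimator, as in the dependent wild bootstrap [13]. Let $\lambda_k=\sum_jH_jH_{j+k}$. Then $\lambda_0=1$, and
$$|1-\lambda_k|\le m^{-1/2}\sum_j|H_j-H_{j+k}|\le4|k|/m.$$
Summing over all blocks gives the identity
$$\sum_{j\in\mathbb Z}E\,S_{ja}S_{ja'}-\Sigma_{aa'}
=\sum_{i,i'}(\lambda_{i-i'}-1)\,w_{i-l}w_{i'-l'}\operatorname{Cov}(\varepsilon_i(t),\varepsilon_{i'}(t')).$$
By (3), its absolute value is at most $Cm^{-1}\sum_k|k|\chi^{|k|}\le C/m$.

A nonzero term with $j\notin J_l\cap J_{l'}$ comes from a block that straddles an end of one of the two kernel windows. There are at most $4m$ such terms, each of size $O(1/N)$. Hence
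$$|E\tilde\Sigma-\Sigma|\le C(1/m+m/N)\le C\omega.$$

**The fluctuation.** The product $S_{ja}S_{ja'}$ is a function of $\mathcal F_{j+m-1}$. By (A3), resampling $\eta_{j+m-1-k}$ changes each factor by at most $C(mN)^{-1/2}\chi^{(k-m)_+}$ in $L^q$. It therefore changes the product by at most $CN^{-1}m^{-1/2}\chi^{(k-m)_+}$ in $L^{q/2}$. The sum of these bounds over $k$ is at most $C\sqrt m/N$.

Apply Lemma 1, with $r=q/2$, to the at most $2h$ centred products. Then apply (2) to the at most $(np)^2$ entries. This gives
$$E|\tilde\Sigma-E\tilde\Sigma|\le C(np)^{4/q}\sqrt{m/N}\le C\omega.$$
In particular, $E|\tilde\Sigma|\le C$.

**The residuals.** Let $D=\sqrt m\max_{i\le n,\,t\in\mathcal T}|\hat\mu(i/n,t)-\mu(i/n,t)|$. By (2), (3) and (9),
$$\|D\|_2\le C\sqrt m\,(\nu N^{-1/2}+b^3)\le C\omega.$$
Since $|\hat S_{ja}-S_{ja}|\le CN^{-1/2}D$, we have $\sum_{j\in J_l}(\hat S_{ja}-S_{ja})^2\le CD^2$. Cauchy–Schwarz gives
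$$E|\hat\Sigma-\tilde\Sigma|\le C\,E\big(D|\tilde\Sigma|^{1/2}+D^2\big)\le C\omega.$$
These three estimates prove (10), and hence part 2.

**Coverage.** By Lemma 2, $F$ is continuous. For a small fixed $\delta>0$, choose $y_\pm$ with $F(y_\pm)=1-\alpha\pm\delta$. Let $\hat F$ be the empirical distribution function of the $B$ replicates. Then
$$E|\hat F(y_\pm)-F(y_\pm)|\le E\rho^*(|W^*|)+B^{-1/2}\to0.$$
Hence $P(y_-<\hat c\le y_+)\to1$. By part 1,
$$1-\alpha-\delta-o(1)\le P(\Delta\le\hat c)\le1-\alpha+\delta+o(1).$$
Letting $\delta\downarrow0$ proves part 3. ∎

## 5. Recovering the statements of Dette and Wu

**Proof of (DW1).** The exponential moment condition bounds all moments of $G$. For any $r>q$, Hölder's inequality gives
$$\|\Gamma_k\|_r\le\|\Gamma_k\|_q^\theta\|\Gamma_k\|_{2r}^{1-\theta}\le C\chi^{\theta k}$$
for some $\theta\in(0,1)$. So (A3) holds for every $q$, with a different $\chi$.

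We may assume that both arguments of $\Theta$ in (DW1) are at most one, since otherwise the bound is trivial. For $x\le1$ we have $\Theta(x)\ge x\sqrt L$. Thus the two $\Theta$ terms dominate $\sqrt L(\sqrt Nb^4+\kappa)$.

The bound on the second argument also gives $np\le N^{q^*}$. Finally, $\iota>0$ because $np\to\infty$. Choose $q\ge4$ with $q^*/q\le11\iota/8$. Then $\nu N^{-1/8}\le N^{-(1-11\iota)/8}$, and part 1 gives (DW1). ∎

**Proof of (DW2), without exponential moments.** Condition (1) gives $L^2\vartheta\to0$ and $\sqrt m\,b^3\nu\to0$. Since $L^2\le C\nu$, it follows that $L^2\omega\to0$.

Eventually $m\le N$ and $\nu^4\le\sqrt N$. The latter forces $q\ge8$ and $L\le C\log n$. Therefore
$$\nu N^{-1/8}\le\vartheta^{1/4}\to0,\qquad\sqrt{LN}\,b^4=\sqrt{Lnb^9}\to0.$$
Also $\sqrt L\,\kappa\to0$, by the condition on the last term of (DW1). So part 3 applies.

It remains to check that the inner limit in (DW2) exists. The event $\Delta\le\hat c$ says that fewer than $\lfloor(1-\alpha)B\rfloor$ replicates lie strictly below $\Delta$. Given the data, this is a binomial event, whose probability tends to $0$, $1/2$ or $1$ as $B\to\infty$. Dominated convergence completes the proof. ∎

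The last paragraph also shows why (DW2) cannot hold conditionally on the data for general $\alpha$. The conditional statement established in the proof in [1] is $\rho^*(|W^*|)\to0$ in probability, and this follows from part 2.

**Some condition on the grid is necessary.** Take $\mu=0$ and $\varepsilon_i(t)=(2-t)\eta_i$ with standard normal $\eta_i$. Let $b=n^{-1/5}$ and $m\sim n^{1/5}$. Let $\Delta_1$, $\hat c_1$ and $Y^{(1)}$ refer to the model with constant curves $\varepsilon_i(t)=\eta_i$. Then $\Delta_1$, $\hat c_1$ and the law of $|Y^{(1)}|$ do not depend on $p$, and
$$\Delta=2\Delta_1,\qquad\hat c=(2-1/p)\hat c_1.$$

Put $y_n=E|Y^{(1)}|$. Then $y_n\to\infty$, because $Y^{(1)}$ contains of order $1/b$ independent coordinates. The Gaussian Poincaré inequality gives $\operatorname{Var}|Y^{(1)}|\le\max_a\operatorname{Var}Y^{(1)}_a\le C$.

Apply the Theorem to the constant-curve model, with $p=n$ and large $q,q^*$. Part 1 and the proof of part 3 show that $\Delta_1$ and $\hat c_1$ both equal $y_n+O_P(1)$.

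Now take $p=\lceil\sqrt{y_n}\rceil$ in the original model. Then $\Delta-\hat c=y_n/p+O_P(1)\to\infty$ in probability, so the coverage tends to zero. Yet $p\to\infty$, and for large $q$ every hypothesis of (DW2) holds except the condition on the last term of (DW1). That condition, which the proof in [1] also uses, therefore cannot simply be dropped.
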